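\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Gaussian fluctuations of von Neumann entanglement entropy\\ in arbitrary subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the von Neumann entropy of a random pure state drawn from an arbitrary $N$-dimensional subspace of $\mathbb{C}^m\otimes\mathbb{C}^n$, $m\le n$, such as a symmetry sector or an energy shell. Its fluctuations have so far been determined for exactly solvable ensembles. Our main result is that the entropy is asymptotically Gaussian in every subspace with $N\ge(n+mn^{2/3})\ln^4n$. Nothing is assumed beyond the dimension, and for $m\le n^{1/3}$ the condition is optimal up to the logarithm. We establish three general estimates. In every subspace, the entropy is within $O(\ln(mN)/N)$ of a Gaussian variable, and this order is sharp. In every subspace, its standard deviation equals that of the expectation value of one explicit operator up to $O(N^{-1/2})$. In every large subspace, its variance is at least that of the unconstrained model, up to a logarithmic factor.
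\end{abstract}

\section{Introduction and the main result}

Random pure states are the standard reference against which the entanglement of a complex quantum system is judged. In the model of Page~\cite{Page}, the state is uniformly distributed over the whole Hilbert space. Physical states, however, obey constraints. They have a given energy, charge, momentum or spin, and so they lie in a subspace~\cite{PSW,Review}. The distribution of the entanglement entropy of such constrained random states is now used as a diagnostic of quantum chaos~\cite{RJK}. In this work, we ask what can be said about this distribution when the subspace is arbitrary.

The model is the following. Let the subsystems $A$ and $B$ have dimensions $2\le m\le n$. We identify a vector of the composite system with its $m\times n$ coefficient matrix, so that $\langle X,Y\rangle=\tr X^\dagger Y$. Let $\V\subset\mathbb{C}^{m\times n}$ be a complex subspace of dimension $N\ge2$, and let $\Psi$ be uniformly distributed on its unit sphere. The von Neumann entropy is
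\begin{equation}
S=-\tr\left(\rho_A\ln\rho_A\right),\qquad \rho_A=\Psi\Psi^\dagger .
\end{equation}
We denote its mean and variance by $\kappa_1$ and $\kappa_2$, and its standardized version by
\begin{equation}
\widehat S=\frac{S-\kappa_1}{\sqrt{\kappa_2}} .
\end{equation}

We first review what is known. In Page's model, $N=mn$ and the eigenvalue density of $\rho_A$ is explicit. The mean was found in~\cite{Page,FK} and the variance in~\cite{VPO,Wei17}. The latter behaves as
\begin{equation}\label{eq:pagevar}
\kappa_2\sim\frac{2-m/n}{4n^2},\qquad m\to\infty .
\end{equation}
The third cumulant was obtained in~\cite{BD,Wei19}, the fourth in~\cite{HWC}, and a method for all orders in~\cite{HW}. Wei~\cite{Wei19} showed that the skewness vanishes as $m,n\to\infty$ proportionally, and stated the O'Rourke--Wei conjecture that $\widehat S$ becomes Gaussian in this limit. This agrees with the Coulomb gas calculation of~\cite{NMV} and with the central limit theorems for smooth linear statistics of Wishart matrices~\cite{LP}.

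With constraints, the exact mean and variance are available for direct sums of Page models, as arise from a conserved charge~\cite{BD,Review,BDM}. Studies of other subspaces have concentrated on the mean~\cite{NM,MCL,PHFR}. For a general subspace there is no eigenvalue density to work with. The only general fluctuation result we know of is concentration of measure. The function $S$ is $C\ln m$-Lipschitz on the sphere~\cite{HLW}, so L\'evy's lemma gives
\begin{equation}\label{eq:levy}
\|S-\kappa_1\|_p\le C\sqrt{\frac pN}\,\ln m,\qquad p\ge2 .
\end{equation}
This determines neither the size nor the law of the fluctuations. Here and below, $c$ and $C$ are positive universal constants, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $|\cdot|_p$ is the Schatten norm of a matrix.

To state our results, we introduce the averaged reduced states
\begin{equation}
\omega_A=\E\,\Psi\Psi^\dagger,\qquad \omega_B=\E\,\Psi^\dagger\Psi ,
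\end{equation}
with eigenvalues $\alpha_i$ and $\beta_j$. Let $\K$ be the operator on $\mathbb{C}^{m\times n}$ which, in the corresponding eigenbases, multiplies the $(i,j)$ entry by $-\ln(\alpha_i+\beta_j)$. Entries with $\alpha_i\beta_j=0$ vanish on $\V$ and play no role. In tensor notation,
\begin{equation}
\K=-\ln\left(\omega_A\otimes 1+1\otimes\omega_B^{\mathsf T}\right).
\end{equation}
Let $\K_\V$ be the compression of $\K$ to $\V$, and put
\begin{equation}
\Delta^2=\frac1N\tr\K_\V^2-\Big(\frac1N\tr\K_\V\Big)^2,\qquad
L=\ln(mN),\qquad \ell=\Big\lceil\log_2\frac{2mn}{N}\Big\rceil ,
\end{equation}
with $\Delta\ge0$. The main result is the following central limit theorem.

\begin{theorem}\label{t:main}
For every subspace $\V$, the entropy can be coupled with a standard Gaussian variable $Z$ so that the following hold for all $p\ge2$.
\begin{enumerate}
\item[(i)] If $n\ge C$ and $N\ge(n+mn^{2/3})\ln^4n$, then $\kappa_2>0$ and
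\begin{equation}
\|\widehat S-Z\|_p\le Cp\,\frac{n\ln^3n}{N}.
\end{equation}
\item[(ii)] If $\Delta\ge36$, then $\kappa_2>0$ and
\begin{equation}
\|\widehat S-Z\|_p\le Cp\,\frac{L}{\Delta\sqrt N}.
\end{equation}
\end{enumerate}
\end{theorem}

Along any sequence of subspaces as in (i) with $n\to\infty$, the variable $\widehat S$ therefore converges to $Z$ in distribution, and its skewness and all its higher cumulants tend to zero. The O'Rourke--Wei conjecture is the special case $\V=\mathbb{C}^{m\times n}$.

Some condition on the dimension is necessary. If $\V$ consists of the matrices supported on two rows, then $N=2n$ and the Bloch radius $x$ of $\rho_A$ has density proportional to $x^2(1-x^2)^{n-2}$. Hence $4n(\ln2-S)$ converges to a $\chi^2$ variable with three degrees of freedom. The condition in (i) is thus optimal up to the logarithm when $m\le n^{1/3}$.

Theorem~\ref{t:main} follows from three estimates that hold at finite dimensions. The first concerns the shape of the distribution.

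\begin{theorem}\label{t:gauss}
For every subspace $\V$, there is a coupling with a standard Gaussian variable $Z$ such that
\begin{equation}\label{eq:gauss}
\big\|S-\kappa_1-\sqrt{\kappa_2}\,Z\big\|_p\le Cp\,\frac LN,\qquad p\ge2 .
\end{equation}
\end{theorem}

The order $L/N$ cannot be improved. For $n\ge N+m-2$, let $\V$ be spanned by $N-1$ matrix units in the first row and by one maximally entangled vector of Schmidt rank $m-1$ on the remaining rows and columns. Then
\[
S=-x\ln x-(1-x)\ln(1-x)+x\ln(m-1)
\]
with $x$ a $\mathrm{Beta}(1,N-1)$ variable, and $NS/L$ converges to an exponential variable as $N\to\infty$. By Markov's inequality, (\ref{eq:gauss}) also gives a tail bound governed by the true variance,
\begin{equation}
\mathbb{P}\Big(|S-\kappa_1|>\sqrt{2\kappa_2t}+Ct\frac LN\Big)\le3e^{-t},\qquad t\ge2 .
\end{equation}

The second estimate says that the entropy fluctuates like the expectation value of the fixed observable $\K$. The error does not depend on $m$ or $n$.

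\begin{theorem}\label{t:var}
For every subspace $\V$,
\begin{equation}\label{eq:var}
\Var\big(S-\langle\Psi,\K\Psi\rangle\big)\le\frac{200}{N},\qquad
\Big|\sqrt{(N+1)\kappa_2}-\Delta\Big|\le18 .
\end{equation}
In particular, $\kappa_2\sim\Delta^2/(N+1)$ whenever $\Delta\to\infty$.
\end{theorem}

An error of this order is already present in Page's model with $m=n$, where $\Delta=0$ and $N\kappa_2\to1/4$.

The third estimate shows that a large subspace cannot suppress the variance much below the unconstrained value~(\ref{eq:pagevar}).

\begin{theorem}\label{t:low}
Suppose that
\begin{equation}\label{eq:cond}
N\ge Cn\ell^2\qquad\text{and}\qquad \Big(\frac{N}{mn}\Big)^2\ge C\ell^4L\,|\omega_B|_\infty .
\end{equation}
Then
\begin{equation}\label{eq:low}
\kappa_2\ge\frac{c}{n^2\ell^4}.
\end{equation}
The second condition in (\ref{eq:cond}) holds for every subspace with $N^3\ge Cm^3n^2\ell^4L$.
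\end{theorem}

As an illustration, consider $M$ qubits, of which a fixed fraction $f\in(0,1/2]$ forms the subsystem $A$. Fix $\delta<\min\{f,(1-f)/3\}$. Theorem~\ref{t:main}(i) gives a Gaussian limit, at a rate exponential in $M$, in every subspace of dimension at least $2^{(1-\delta)M}$. This covers momentum sectors, the $SU(2)$ singlet sector and half filling. It also covers every energy window of every Hamiltonian, chaotic or not, that contains this many levels.

Theorem~\ref{t:main}(ii) reaches smaller subspaces. At a fixed filling $\nu\in(0,1)$, $\nu\neq1/2$, one has $\V=\bigoplus_q\mathbb{C}^{m_q\times n_q}$, where $q$ is the particle number in $A$. Then $\Delta^2$ is the variance of $\ln(m_q+n_q)$ under the hypergeometric weights $m_qn_q/N$. The variable $q$ spreads over a window of order $\sqrt M$, on which $\ln m_q$ and $\ln n_q$ have asymptotic slopes $\pm\ln((1-\nu)/\nu)$. Hence $\Delta\to\infty$. Theorem~\ref{t:var} then gives the leading order of the variance, known in this case from~\cite{BD,Review,BDM}, and Theorem~\ref{t:main}(ii) gives the limit law.

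The proofs draw on several existing ideas. Chatterjee~\cite{Cha} deduced normality of spectral statistics from Hessian bounds. We use a variant of his second order Poincar\'e inequality, proved by a martingale embedding in the spirit of~\cite{EMZ}. Such methods need a separate lower bound on the variance. For matrices with dependent entries this is a recognized difficulty~\cite{SS}, usually handled for specific patterns and polynomial statistics~\cite{Cha,Raj}. Theorem~\ref{t:low} obtains it from the signs of the terms in the fourth derivative of $\ln\det(\lambda+XX^\dagger)$, together with a dimension count similar to the Welch bound~\cite{Wel}. The operator $\K$ is an analogue of the area operator of holography~\cite{ADS}. The proof of Theorem~\ref{t:var} is modeled on commutator estimates in interpolation theory~\cite{RW} and on the row and column splitting in the noncommutative Khintchine inequality~\cite{LPP}.

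Section~\ref{sec:der} contains the derivation. Section~\ref{sec:rel} passes to a Gaussian matrix, and Sections~\ref{sec:gauss}, \ref{sec:var} and~\ref{sec:low} prove Theorems~\ref{t:gauss}, \ref{t:var} and~\ref{t:low}. They are combined in Section~\ref{sec:end}. Two auxiliary inequalities are proved in the appendices.

\section{Derivation of the main result}\label{sec:der}

\subsection{Relation to a Gaussian matrix}\label{sec:rel}

Let $T_1,\dots,T_N$ be an orthonormal basis of $\V$, and let $g_1,\dots,g_N$ be independent standard complex Gaussian variables, $\E|g_a|^2=1$. Put
\begin{equation}
X=\sum_{a=1}^Ng_aT_a,\qquad r=|X|_2^2,\qquad \Psi=\frac{X}{\sqrt r}.
\end{equation}
Then $\Psi$ is uniform on the unit sphere of $\V$, and $r$ is an independent gamma variable of shape $N$. Completing the $T_a$ to an orthonormal basis of $\mathbb{C}^{m\times n}$ shows that
\begin{equation}\label{eq:Om}
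\Omega_A:=N\omega_A=\sum_aT_aT_a^\dagger\le n,\qquad
\Omega_B:=N\omega_B=\sum_aT_a^\dagger T_a\le m .
\end{equation}
For $2\le p\le N$ we have the standard bounds $\|r\|_p\le2N$ and $\|r-N\|_p\le C\sqrt{pN}$. Since $\ln(1+r)\le\ln(1+N)+r/N$, we also have
\begin{equation}\label{eq:logr}
\|\ln(1+r)\|_p\le CL,\qquad 2\le p\le N .
\end{equation}

For $\lambda\ge0$ define
\begin{align}
F_\lambda(X)&=-\tr\left[(\lambda+XX^\dagger)\ln(\lambda+XX^\dagger)\right],\\
\Phi_\lambda(X)&=F_\lambda(X)+(\lambda+r)\ln(\lambda+r)-\kappa_1r .
\end{align}
As $F_0=rS-r\ln r$, independence gives
\begin{equation}\label{eq:Phi0}
\Phi_0=r(S-\kappa_1),\qquad \E\Phi_0=0,\qquad \E\Phi_0^2=N(N+1)\kappa_2 .
\end{equation}
We remove the singularity of the logarithm by taking $\lambda$ equal to
\begin{equation}
\epsilon=\frac1{mN}=e^{-L}.
\end{equation}
For $0\le x\le r$ and $0<\lambda\le1$ we have $|\ln(\lambda+x)|\le|\ln\lambda|+\ln(1+r)$. Integrating the $\lambda$-derivative over $[0,\epsilon]$ therefore yields
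\begin{equation}\label{eq:reg}
|F_\epsilon-F_0|\le\frac{2+L+\ln(1+r)}{N},\qquad
|\Phi_\epsilon-\Phi_0|\le2\,\frac{2+L+\ln(1+r)}{N}.
\end{equation}

\subsection{Gaussian approximation}\label{sec:gauss}

We first bound the Hessian of $F_\epsilon$. By unitary invariance we may take $X$ diagonal, with entries $\sqrt{x_i}$. Put $y_i=\epsilon+x_i$, so that $\epsilon\le y_i\le1+r$. For a direction $H$ with $|H|_2=1$, second order perturbation theory gives
\begin{equation}
-\frac{\mathrm d^2}{\mathrm dt^2}F_\epsilon(X+tH)\Big|_{t=0}
=2\sum_{i\le m}(1+\ln y_i)(HH^\dagger)_{ii}
+\sum_{i,j\le m}k_{ij}\big|\sqrt{x_i}\,\overline{H_{ji}}+\sqrt{x_j}\,H_{ij}\big|^2 ,
\end{equation}
where $k_{ij}=(\ln y_i-\ln y_j)/(y_i-y_j)$, read as $1/y_i$ if $y_i=y_j$. The last sum is at most $4\sum_{i,j}y_jk_{ij}|H_{ij}|^2$, and $y_jk_{ij}\le1+|\ln(y_i/y_j)|$. The Hessian of $F_\epsilon$ thus has operator norm at most $6(1+L+\ln(1+r))$. Viewing $X$ as a single row gives the same bound for $(\epsilon+r)\ln(\epsilon+r)$. Since $0\le\kappa_1\le\ln m$, we obtain
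\begin{equation}
|\nabla^2\Phi_\epsilon(X)|_\infty\le C\big(L+\ln(1+r)\big).
\end{equation}
This bound is preserved by restriction to $\V$.

Now apply Lemma~\ref{l:mart} of Appendix~\ref{app:A} to $\Phi_\epsilon$ on $\V\cong\mathbb{R}^{2N}$. With (\ref{eq:logr}), (\ref{eq:Phi0}) and (\ref{eq:reg}), it provides $\sigma\ge0$ and a standard Gaussian variable $Z$ such that
\begin{equation}
\|\Phi_0-\sigma Z\|_p\le CpL,\qquad 2\le p\le N .
\end{equation}
In the same range of $p$, independence and (\ref{eq:levy}) give
\begin{equation}
\|\Phi_0-N(S-\kappa_1)\|_p=\|r-N\|_p\,\|S-\kappa_1\|_p\le CpL .
\end{equation}
Hence $\|N(S-\kappa_1)-\sigma Z\|_p\le CpL$. The case $p=2$ shows that $|N\sqrt{\kappa_2}-\sigma|\le CL$. Since $\|Z\|_p\le\sqrt p$, we may replace $\sigma$ by $N\sqrt{\kappa_2}$, which proves (\ref{eq:gauss}) for $p\le N$. For $p>N$, both $\|S-\kappa_1\|_p$ and $\sqrt{\kappa_2}\,\|Z\|_p$ are at most $CL\sqrt{p/N}\le CpL/N$ by (\ref{eq:levy}). This proves Theorem~\ref{t:gauss}.

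\subsection{Calculation of the variance}\label{sec:var}

Let $Y=X/\sqrt N$, so that $\E YY^\dagger=\omega_A$ and $\E Y^\dagger Y=\omega_B$. The main task of this subsection is to compare the random operator $-\ln(YY^\dagger)$ with the deterministic operator $\K$. We will show that
\begin{equation}\label{eq:mod}
\Big(\E\big|\ln(YY^\dagger)Y+\K Y\big|_2^2\Big)^{1/2}\le8+\ln2 ,
\end{equation}
where the logarithm is taken on the range of $Y$.

\subsubsection{Two truncations}

Let $\K'$ multiply the $(i,j)$ entry by $-\ln\max(\alpha_i,\beta_j)$. Then $|\K Y-\K'Y|_2\le|Y|_2\ln2$, so it suffices to prove (\ref{eq:mod}) for $\K'$ with the constant $8$.

For $s\in\mathbb{R}$, let $p_s$, $q_s$ and $\widetilde p_s$ be the spectral projections of $\omega_A$, $\omega_B$ and $YY^\dagger$ onto $[0,e^{-s})$. We split $Y$ in two ways,
\begin{equation}
Y_s^+=p_sYq_s,\qquad Y_s^-=Y-Y_s^+,\qquad
\widetilde Y_s^+=\widetilde p_sY,\qquad \widetilde Y_s^-=Y-\widetilde Y_s^+ .
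\end{equation}
The identity $k=\int_{\mathbb R}(1_{s<k}-1_{s<0})\dd s$ gives
\begin{equation}
-\ln(YY^\dagger)Y-\K'Y=\int_{\mathbb R}D_s\dd s,\qquad
D_s=\widetilde Y_s^+-Y_s^+=Y_s^--\widetilde Y_s^- .
\end{equation}
For each $Y$, the integrand vanishes when $|s|$ is large. If $s<t$, then $\langle Y_s^-,Y_t^+\rangle=0$ and $\langle\widetilde Y_s^-,\widetilde Y_t^+\rangle=0$. Using the second form of $D_s$ and the first form of $D_t$, we get
\begin{equation}\label{eq:DD}
\langle D_s,D_t\rangle=\langle Y_s^-,\widetilde Y_t^+\rangle+\langle\widetilde Y_s^-,Y_t^+\rangle,\qquad s<t .
\end{equation}

\subsubsection{Summation over scales}

Define
\begin{equation}
a(s)=e^{-s/3}\,\E|Y_s^-|_{4/3}^{4/3},\qquad b(s)=e^{s}\,\E|Y_s^+|_4^4 ,
\end{equation}
and define $\widetilde a,\widetilde b$ in the same way from $\widetilde Y_s^\pm$. For any $x\ge0$,
\begin{equation}\label{eq:scal}
\int_{\mathbb R} e^{-s/3}x^{2/3}1_{x\ge e^{-s}}\dd s=3x,\qquad
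\int_{\mathbb R} e^{s}x^2\,1_{x<e^{-s}}\dd s=x .
\end{equation}
Summing over the eigenvalues of $YY^\dagger$ gives $\int\widetilde a=3$ and $\int\widetilde b=1$.

The matrix $Y_s^+$ is a complex Gaussian matrix, so Wick's formula gives
\begin{equation}
\E|Y_s^+|_4^4=\tr\big(\E Y_s^+Y_s^{+\dagger}\big)^2+\tr\big(\E Y_s^{+\dagger}Y_s^+\big)^2
\le\tr p_s\omega_A^2+\tr q_s\omega_B^2 .
\end{equation}
Next, $Y_s^-=(1-p_s)Y+p_sY(1-q_s)$. By the triangle inequality and the concavity of $\rho\mapsto\tr\rho^{2/3}$,
\begin{equation}
\E|Y_s^-|_{4/3}^{4/3}\le2^{1/3}\Big(\tr(1-p_s)\omega_A^{2/3}+\tr(1-q_s)\omega_B^{2/3}\Big).
\end{equation}
By (\ref{eq:scal}), these two bounds imply $\int b\le2$ and $\int a\le6\cdot2^{1/3}<8$.

H\"older's inequality applied to (\ref{eq:DD}) yields, for $s<t$,
\begin{equation}
\E|\langle D_s,D_t\rangle|\le e^{-(t-s)/4}\Big(a(s)^{3/4}\,\widetilde b(t)^{1/4}+\widetilde a(s)^{3/4}\,b(t)^{1/4}\Big).
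\end{equation}
We integrate over $s$ at fixed $t-s$, using H\"older's inequality again, and then over $t-s$. The result is
\begin{equation}
\E\Big|\int D_s\dd s\Big|_2^2\le2\cdot4\,\big(8^{3/4}+3^{3/4}2^{1/4}\big)<64 ,
\end{equation}
which proves (\ref{eq:mod}).

\subsubsection{Application of the Poincar\'e inequality}

Put $y=|Y|_2^2$ and $\xi=S-\langle\Psi,\K\Psi\rangle$. Then
\begin{equation}
y\xi=F_0(Y)+y\ln y-\langle Y,\K Y\rangle .
\end{equation}
This is a $C^1$ function of $Y$, because the gradients of $F_\lambda$ and of $(\lambda+y)\ln(\lambda+y)$ converge locally uniformly as $\lambda\to0$. Its gradient in $\V$ is the projection onto $\V$ of
\begin{equation}
2\big((\ln y)\,Y-\ln(YY^\dagger)Y-\K Y\big).
\end{equation}
We have $\E\,y\ln^2y\le\E(y-1)^2\le1$. By (\ref{eq:mod}), the gradient therefore has $L^2$ norm at most $20$. Each real coordinate of $Y$ has variance $1/(2N)$, so the Gaussian Poincar\'e inequality gives $\Var(y\xi)\le200/N$. Since $\xi=\E[y\xi\,|\,\Psi]$, the first claim in (\ref{eq:var}) follows.

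The fourth moments of a uniform unit vector give $\Var\langle\Psi,\K\Psi\rangle=\Delta^2/(N+1)$. The second claim then follows from the triangle inequality and $200(N+1)/N\le18^2$. This proves Theorem~\ref{t:var}.

\subsection{Lower bound on the variance}\label{sec:low}

We will show that $F_\epsilon$ is strongly correlated with an explicit polynomial of degree four. We use the representation
\begin{equation}\label{eq:rep}
F_\epsilon=F_\Lambda+\int_\epsilon^\Lambda(f_\lambda+m)\dd\lambda,\qquad
f_\lambda=\ln\det(\lambda+XX^\dagger).
\end{equation}

\subsubsection{Fourth derivatives of $f_\lambda$}

Write $\partial_a=\partial/\partial g_a$ and $\bar\partial_a=\partial/\partial\bar g_a$, and set
\begin{equation}
G=(\lambda+XX^\dagger)^{-1},\qquad J=\lambda(\lambda+X^\dagger X)^{-1}=1-X^\dagger GX,\qquad U=X^\dagger G .
\end{equation}
Differentiating the resolvents gives
\begin{equation}
\partial_aU=-UT_aU,\qquad \bar\partial_aU=JT_a^\dagger G,\qquad
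\bar\partial_aG=-U^\dagger T_a^\dagger G,\qquad \bar\partial_aJ=-JT_a^\dagger U^\dagger .
\end{equation}
With $\Gamma_{ac}=T_aUT_c+T_cUT_a$, we find successively
\begin{gather}
\partial_af_\lambda=\tr(UT_a),\qquad
\bar\partial_b\partial_af_\lambda=\tr(JT_b^\dagger GT_a),\label{eq:d2}\\
\partial_c\partial_af_\lambda=-\tr(UT_cUT_a),\qquad
\bar\partial_b\partial_c\partial_af_\lambda=-\tr(JT_b^\dagger G\Gamma_{ac}).
\end{gather}
Moreover, $\bar\partial_d(JT_b^\dagger G)=-J\Gamma_{bd}^\dagger G$ and $\bar\partial_d\Gamma_{ac}=T_aJT_d^\dagger GT_c+T_cJT_d^\dagger GT_a$. In terms of $\widehat T_a=G^{1/2}T_aJ^{1/2}$ and $\widehat\Gamma_{ac}=G^{1/2}\Gamma_{ac}J^{1/2}$, the fourth derivative is therefore
\begin{equation}\label{eq:d4}
-\partial_a\bar\partial_b\partial_c\bar\partial_df_\lambda
=\tr\big(\widehat T_a\widehat T_b^\dagger\widehat T_c\widehat T_d^\dagger\big)
+\tr\big(\widehat T_a\widehat T_d^\dagger\widehat T_c\widehat T_b^\dagger\big)
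-\big\langle\widehat\Gamma_{bd},\widehat\Gamma_{ac}\big\rangle .
\end{equation}

\subsubsection{The test polynomial}

Fix $\tau\ge\epsilon$, to be chosen later. Let $u=u_\tau$ and $v=v_\tau$ be the spectral projections of $\Omega_A$ and $\Omega_B$ onto $[0,\tau]$. Define
\begin{equation}
E_a=uT_av,\qquad
\theta_{abcd}=\overline{\tr\big(E_aE_b^\dagger E_cE_d^\dagger\big)}=\tr\big(E_a^\dagger E_dE_c^\dagger E_b\big),\qquad
R=\sum_aE_a\otimes\overline{E_a}.
\end{equation}
Expanding $\tr(RR^\dagger)^2$ shows that $\sum|\theta_{abcd}|^2=|R|_4^4$. Our test polynomial is
\begin{equation}
Q=e^{r}\sum_{a,b,c,d}\theta_{abcd}\,\partial_a\bar\partial_b\partial_c\bar\partial_d\,e^{-r}.
\end{equation}
It is real, since $\overline{\theta_{abcd}}=\theta_{dcba}$, and its leading part is $\sum\theta_{abcd}\,\bar g_ag_b\bar g_cg_d$. For smooth $h$ with derivatives of polynomial growth, integration by parts gives
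\begin{equation}\label{eq:ibp}
\E[hQ]=\sum_{a,b,c,d}\theta_{abcd}\,\E\,\partial_a\bar\partial_b\partial_c\bar\partial_dh .
\end{equation}
In particular, $Q$ is orthogonal to $1$ and to $r$. Taking $h=\overline Q$ gives
\begin{equation}\label{eq:Qn}
\E Q^2=\sum_{a,b,c,d}\theta_{abcd}\,\overline{(\theta_{abcd}+\theta_{cbad}+\theta_{adcb}+\theta_{cdab})}\le4|R|_4^4 .
\end{equation}

We now sum each of the three terms of (\ref{eq:d4}) against $\theta_{abcd}$.

The first term gives $\big|\sum_a\widehat T_a\otimes\overline{E_a}\big|_4^4=\lambda^2|M|_4^4$, where
\begin{equation}
M=\sum_a(\lambda+XX^\dagger)^{-1/2}\,T_a\,(\lambda+X^\dagger X)^{-1/2}\otimes\overline{E_a}.
\end{equation}
We have $R=P_1MP_2$ with $P_1=u(\lambda+XX^\dagger)^{1/2}\otimes1$ and $P_2=(\lambda+X^\dagger X)^{1/2}v\otimes1$. By the choice of $u$ and $v$, both $\E P_1P_1^\dagger$ and $\E P_2^\dagger P_2$ are at most $\lambda+\tau$. Lemma~\ref{l:sv} of Appendix~\ref{app:B} then gives
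\begin{equation}\label{eq:t1}
\lambda^2\,\E|M|_4^4\ge\frac{\lambda^2}{(\lambda+\tau)^4}\,|R|_4^4 .
\end{equation}

The second term gives $\big|\sum_a\widehat T_a\otimes E_a^\dagger\big|_4^4$, by the second form of $\theta_{abcd}$. It is nonnegative, and we discard it.

For the third term, note that $\theta_{abcd}=\langle E_a\otimes E_c,\Pi(E_b\otimes E_d)\rangle$, where $\Pi$ is the unitary operator that exchanges the two row indices. The map $(z_a)\mapsto\sum_az_aE_a$ is a contraction from $\mathbb{C}^N$ to $\mathbb{C}^{m\times n}$. Hence $\theta$, as a matrix with row index $(a,c)$ and column index $(b,d)$, has operator norm at most one. Using also $G\le1/\lambda$, (\ref{eq:Om}) and $U^\dagger U\le G$, we get
\begin{align}
\Big|\sum_{a,b,c,d}\theta_{abcd}\big\langle\widehat\Gamma_{bd},\widehat\Gamma_{ac}\big\rangle\Big|
&\le\sum_{a,c}|\widehat\Gamma_{ac}|_2^2
\le\frac4\lambda\sum_{a,c}\big|T_aUT_cJ^{1/2}\big|_2^2\nonumber\\
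&\le\frac{4|\Omega_B|_\infty}{\lambda}\sum_c\tr\big(JT_c^\dagger GT_c\big).\label{eq:t3}
\end{align}
By (\ref{eq:d2}), the last sum is $\sum_c\bar\partial_c\partial_cf_\lambda$. One more integration by parts evaluates its mean as
\begin{equation}\label{eq:lap}
\E\sum_cg_c\,\partial_cf_\lambda=\E\tr\big(X^\dagger GX\big)\le\min\Big(m,\frac N\lambda\Big).
\end{equation}
This step is the reason why no information on the small singular values of $X$ is needed.

It remains to integrate over $\lambda$. By Taylor's formula, $F_\Lambda$ is an affine function of $r$ plus $O(r^2/\Lambda)$, so $\E[F_\Lambda Q]\to0$ as $\Lambda\to\infty$. Also,
\begin{equation}
\int_\tau^\infty\frac{\lambda^2\dd\lambda}{(\lambda+\tau)^4}\ge\frac1{16\tau},\qquad
\int_\epsilon^\infty\min\Big(m,\frac N\lambda\Big)\frac{\mathrm d\lambda}{\lambda}=m(2\ln N+1)\le3mL .
\end{equation}
Combining (\ref{eq:rep}), (\ref{eq:d4}), (\ref{eq:ibp}) and (\ref{eq:t1})--(\ref{eq:lap}), we arrive at
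\begin{equation}\label{eq:corr}
-\E[F_\epsilon Q]\ge\frac{|R|_4^4}{16\tau}-12\,mLN|\omega_B|_\infty .
\end{equation}

\subsubsection{Choice of $\tau$}

Let $w(\tau)=\sum_a|u_\tau T_av_\tau|_2^2$. By (\ref{eq:Om}), $w(n)=N$. Since $w(\tau)\le\tr u_\tau\Omega_A\le m\tau$, we also have $w(2^{-\ell}n)\le N/2$. Hence there is $\tau=2^{-j}n$, with $0\le j<\ell$, such that
\begin{equation}
w(\tau)-w(\tau/2)\ge\frac{N}{2\ell},\qquad \tau>\frac N{2m}\ge\epsilon .
\end{equation}
The projections $u'=u_\tau-u_{\tau/2}$ and $v'=v_\tau-v_{\tau/2}$ have rank at most $2N/\tau$, because $\tr\Omega_A=\tr\Omega_B=N$. The matrix $R$ represents the linear map $\mathcal R(H)=\sum_aE_aHE_a^\dagger$ from $\mathbb{C}^{n\times n}$ to $\mathbb{C}^{m\times m}$. Therefore
\begin{equation}
\frac N{2\ell}\le\sum_a\big(|u'E_a|_2^2+|E_av'|_2^2\big)
=\langle u',\mathcal R(1_n)\rangle+\langle1_m,\mathcal R(v')\rangle
\le2|R|_\infty\sqrt{\frac{2nN}{\tau}} .
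\end{equation}
It follows that
\begin{equation}\label{eq:Rlow}
|R|_4^2\ge|R|_\infty^2\ge\frac{\tau N}{32\,n\ell^2},\qquad
\frac{|R|_4^4}{16\tau}\ge\frac{N^3}{2^{15}\,mn^2\ell^4}.
\end{equation}
Under the second condition in (\ref{eq:cond}), the first term on the right of (\ref{eq:corr}) is thus at least twice the second, and
\begin{equation}\label{eq:corr2}
-\E[F_\epsilon Q]\ge\frac{|R|_4^4}{32\tau}\ge\frac{N}{2^{10}\,n\ell^2}\,|R|_4^2 .
\end{equation}

Finally, up to an affine function of $r$, the difference $\Phi_0-F_\epsilon$ equals
\begin{equation}
(F_0-F_\epsilon)+\big(r\ln(r/N)-r+N\big).
\end{equation}
The first condition in (\ref{eq:cond}) implies $N\ge m$, so the first part has $L^2$ norm at most $C$ by (\ref{eq:logr}) and (\ref{eq:reg}). The second part lies between $0$ and $(r-N)^2/N$, and so has $L^2$ norm at most $3$. By the Cauchy--Schwarz inequality, (\ref{eq:Phi0}), (\ref{eq:Qn}) and (\ref{eq:corr2}) now give
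\begin{equation}
\sqrt{N(N+1)\kappa_2}\ge\frac{N}{2^{11}\,n\ell^2}-C .
\end{equation}
With a large enough constant in the first condition of (\ref{eq:cond}), this is (\ref{eq:low}). The last statement of Theorem~\ref{t:low} follows from $|\omega_B|_\infty\le m/N$, see (\ref{eq:Om}).

\subsection{Completion of the proof}\label{sec:end}

If $\kappa_2>0$, then Theorem~\ref{t:gauss} gives
\begin{equation}\label{eq:fin}
\|\widehat S-Z\|_p\le\frac{CpL}{N\sqrt{\kappa_2}} .
\end{equation}
In case (i) of Theorem~\ref{t:main}, both $L$ and $\ell$ are at most $C\ln n$, while $N\ge n\ln^4n$ and $N^3\ge m^3n^2\ln^{12}n$. Theorem~\ref{t:low} therefore applies for large $n$ and gives $\sqrt{\kappa_2}\ge c/(n\ln^2n)$. In case (ii), Theorem~\ref{t:var} gives $\sqrt{(N+1)\kappa_2}\ge\Delta/2$. Inserting these bounds into (\ref{eq:fin}) proves Theorem~\ref{t:main}.

We close with two remarks. First, the term $mn^{2/3}$ comes from the worst case bound on $|\omega_B|_\infty$. If $|\omega_B|_\infty=O(1/n)$, the same proof gives the conclusion of Theorem~\ref{t:main}(i) for $N\ge(n+m\sqrt n)\ln^4n$. We do not know whether $N\ge n\ln^Cn$ suffices for every subspace when $m>n^{1/3}$. By (\ref{eq:fin}), this is purely a question about the variance. Second, when $\Delta$ stays bounded, Theorems~\ref{t:var} and~\ref{t:low} do not give the leading constant of $\kappa_2$. They do show that $\kappa_2$ has the unconstrained order $n^{-2}$ if, in addition, $m$ is proportional to $n$ and $N$ to $mn$.

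\appendix

\section{Gaussian approximation from a Hessian bound}\label{app:A}

Let $B_t$ be a standard Brownian motion in $\mathbb{R}^d$, and let $|\cdot|$ denote the Euclidean norm. We use two standard inequalities, valid for $p\ge2$. For a locally Lipschitz function $h$, the Gaussian Poincar\'e inequality in $L^p$~\cite{Pis} states that
\begin{equation}\label{eq:poin}
\|h(B_t)-\E h(B_t)\|_p\le C\sqrt{pt}\,\big\||\nabla h(B_t)|\big\|_p .
\end{equation}
For a real Brownian motion $W$ and a predictable process $\eta$, the Burkholder--Davis--Gundy inequality~\cite{Dav} and Minkowski's inequality give
\begin{equation}\label{eq:bdg}
\Big\|\int_0^1\eta_t\dd W_t\Big\|_p\le C\sqrt p\,\Big(\int_0^1\|\eta_t\|_p^2\dd t\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{l:mart}
Let $\Phi:\mathbb{R}^d\to\mathbb{R}$ be smooth, and suppose that $\Phi$ and its first two derivatives grow at most polynomially. There are $\sigma\ge0$ and a standard Gaussian variable $Z$ such that, for all $p\ge2$,
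\begin{equation}
\|\Phi(B_1)-\E\Phi(B_1)-\sigma Z\|_p\le Cp\,\big\||\nabla^2\Phi(B_1)|_\infty\big\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_t(x)=\E\nabla\Phi(x+B_1-B_t)$ and $\gamma_t=|\phi_t(B_t)|$. Let $e_t$ be the unit vector in the direction of $\phi_t(B_t)$, or a fixed unit vector if $\gamma_t=0$. By L\'evy's characterization, $W_t=\int_0^te_s\cdot\mathrm dB_s$ is a real Brownian motion. It\^o's formula gives
\[
\Phi(B_1)-\E\Phi(B_1)=\int_0^1\phi_t(B_t)\cdot\mathrm dB_t=\int_0^1\gamma_t\dd W_t .
\]
The integral $\int_0^1(\E\gamma_t)\dd W_t$ has a deterministic integrand, so it is a centered Gaussian variable. Call it $\sigma Z$, with $Z=W_1$ if $\sigma=0$.

The function $|\phi_t|$ is locally Lipschitz, and its gradient is bounded by the operator norm of the Jacobian of $\phi_t$. At the point $B_t$, this Jacobian equals $\E[\nabla^2\Phi(B_1)\,|\,B_t]$. By (\ref{eq:poin}) and Jensen's inequality,
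\[
\|\gamma_t-\E\gamma_t\|_p\le C\sqrt p\,\big\||\nabla^2\Phi(B_1)|_\infty\big\|_p .
\]
The claim follows from (\ref{eq:bdg}) with $\eta_t=\gamma_t-\E\gamma_t$.
\end{proof}

\section{A singular value inequality}\label{app:B}

\begin{lemma}\label{l:sv}
Let a deterministic matrix $R$ be written as a product $R=P_1MP_2$ of random matrices. Suppose that $\E P_1P_1^\dagger\le\alpha$ and $\E P_2^\dagger P_2\le\alpha$ for some $\alpha>0$. Then $\E|M|_4^4\ge\alpha^{-4}|R|_4^4$.
\end{lemma}

\begin{proof}
We may assume that $\E|M|_4^4<\infty$. Write $s_1\ge s_2\ge\cdots$ for singular values. For $k\le\operatorname{rank}R$, let the columns of $V_1$ and $V_2$ be the first $k$ left and right singular vectors of $R$. The product $s_1\cdots s_k$ is the operator norm of the $k$-th exterior power, and is therefore submultiplicative. Hence
\[
\prod_{j\le k}s_j(R)=\det\big(V_1^\dagger P_1MP_2V_2\big)
\le\det\big(V_1^\dagger P_1P_1^\dagger V_1\big)^{1/2}\det\big(V_2^\dagger P_2^\dagger P_2V_2\big)^{1/2}\prod_{j\le k}s_j(M).
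\]
Taking logarithms and expectations, and using the concavity of $\ln\det$, we get
\[
\sum_{j\le k}\ln\frac{s_j(R)}{\alpha}\le\sum_{j\le k}\E\ln s_j(M),\qquad k\le\operatorname{rank}R .
\]
Both sequences of summands are nonincreasing, so the first is weakly majorized by the second. The sum of any increasing convex function over the first sequence is then at most its sum over the second~\cite[Chap.~II]{Bha}. With the function $e^{4x}$ and Jensen's inequality,
\[
\alpha^{-4}|R|_4^4\le\sum_{j\le\operatorname{rank}R}e^{4\,\E\ln s_j(M)}\le\E|M|_4^4 .\qedhere
\]
\end{proof}

\end{document}
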